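\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cone}{cone}

\title{Classifying Three-Dimensional Toric Fans\\ by Lifting Equations to Infinite Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the fans of smooth complete toric threefolds, projective or not, up to a piecewise linear move called a shear. For each $m$ there is a finite, computable list of fans from which every smooth complete fan in $\Z^3$ with $m$ rays is obtained by at most $3m-6$ shears. The method is to lift the equations of a fan from the integers to an ordered ring with infinite elements, and to determine how the infinite weights can be placed on the sphere. As an application, we show that it is decidable whether a given triangulation of the two-sphere underlies a smooth complete fan. We also show that complete simplicial fans in $\Z^3$ of bounded volume fall into finitely many classes under shears.
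\end{abstract}

\section{Introduction}

Smooth complete toric varieties are described by smooth complete fans \cite{CLS,Fulton,Oda88}, and the projective ones underlie the symplectic toric manifolds of Delzant \cite{Delzant}. In dimension two the fans have long been classified: each comes from the fan of $\PP^2$ or of a Hirzebruch surface by corner chops. Kane, Palmer and Pelayo \cite{KPP} derived this from an equation in the universal cover of $\mathrm{SL}_2(\R)$ and extended it to semitoric fans. One consequence of the classification is that, once the number of rays is fixed, the only unbounded quantity in a planar fan is the parameter of the Hirzebruch surface.

This paper concerns dimension three. Oda and Miyake \cite{Oda78,Oda88} encoded a three-dimensional fan as a triangulated two-sphere with two integer \emph{weights} on each edge. If the edge $uv$ lies in the triangles $uvx$ and $uvy$, its weights are the coefficients in
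\begin{equation}\label{eq:wall}
x+y=a_v(u)\,u+a_u(v)\,v .
\end{equation}
The weights must satisfy a nonlinear system of Diophantine equations. By solving it case by case, Oda and Miyake listed the threefolds of Picard number at most five that admit no equivariant blow-down. The other classifications known to us without further hypotheses also assume a small Picard number: two in \cite{Kl}, three in \cite{Bat,KS}, and four in \cite{CJV}.

Two obstacles arise beyond this range. There is no finite set of minimal models in dimension three, even for projective fans \cite{PS}. Moreover, a non-projective toric threefold need not carry any nontrivial nef line bundle \cite{FP}, so there may be no contraction on which to base an induction.

We keep the triangulation fixed and ask where large weights can come from. An unbounded sequence of fans defines a single fan over an ordered ring containing infinite integers. We prove that the edges of infinite weight in such a fan contain either a great circle, or three half great circles with the same endpoints. In both cases one of the infinite weights can be removed by a \emph{shear}, a piecewise linear map $x\mapsto x+f(x)w$ that preserves the lattice and the triangulation. This leads to the first of our two main results.

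\begin{Theorem}\label{thm:A}
For every $m$ there is a finite list of smooth complete fans in $\Z^3$, computable from $m$, such that every smooth complete fan in $\Z^3$ with $m$ rays is obtained, up to $\GL_3(\Z)$, from a fan in the list by at most $3m-6$ shears.
\end{Theorem}

Shears are defined in Definition~\ref{def:shear}, and a more precise statement is given in Theorem~\ref{thm:main}.

The second result concerns the question of which triangulations occur. Suyama \cite[Problem~1]{Suyama} asks whether every simplicial two-sphere underlies a smooth complete fan, and proves this for spheres with at most $18$ vertices. For projective fans there is an obstruction, since some vertex must have degree three or four \cite{Del,Ayz}. In dimension four there are spheres that underlie no smooth complete fan \cite{IFM}. For a single two-sphere with $m$ vertices, the question asks for an integer solution of $2m-4$ cubic equations and some inequalities in $3m$ unknowns. No method of deciding it seems to have been known.

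\begin{Theorem}\label{thm:B}
There is an algorithm that decides whether a given simplicial two-sphere underlies a smooth complete fan.
\end{Theorem}

Weights may also be prescribed on some of the edges; see Theorem~\ref{thm:decide}. Theorem~\ref{thm:A} has the following consequence, in which no moves appear.

\begin{Corollary}\label{cor:rigid}
For each Picard number there are only finitely many smooth complete toric threefolds that have no equivariant morphism onto $\PP^1$ and no pair of opposite rays in their fan.
\end{Corollary}

\begin{Remark}
Theorem~\ref{thm:B} does not answer Suyama's question. It shows that a counterexample, if there is one, can be found and certified by a finite computation. The list in Theorem~\ref{thm:A} is computable, but we obtain no estimate of its size. We do not claim that shears preserve projectivity or the diffeomorphism type.
\end{Remark}

Several of our tools are borrowed. Shears are the piecewise linear maps that appear in combinatorial mutations \cite{ACGK}; in the plane they relate the polygons of a semitoric system \cite{VN,KPP}. Lemma~\ref{lem:poly} is a form of the identity of Lawrence and Pukhlikov--Khovanskii \cite{Law,PK}. Deducing computable bounds from nonstandard models is a method of A.~Robinson; see \cite{vdDS}.

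The paper is organized as follows. Section~\ref{sec:results} contains the definitions and precise statements. Section~\ref{sec:setup} sets up fans over ordered rings. Section~\ref{sec:heavy} treats the infinite weights near a vertex and its antipode, and Section~\ref{sec:global} determines their global arrangement. Section~\ref{sec:appl} applies this to the classification.

\section{Fans, shears, and infinite weights}\label{sec:results}

\subsection{Toric fans}

Throughout, $T$ is a simplicial complex homeomorphic to $S^2$. It has $m$ vertices, and hence $3m-6$ edges.

\begin{Definition}\label{def:fan}
A \emph{toric fan on $T$} assigns a vector in $\Z^3$ to each vertex of $T$ so that
\begin{enumerate}
\item[1)] the vectors of each triangle form a basis of $\Z^3$;
\item[2)] the relative interiors of the cones spanned by the faces of $T$, including the empty face, partition $\R^3$.
\end{enumerate}
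\end{Definition}

We identify vertices with their vectors, and edges and triangles with their cones. The associated threefold has Picard number $m-3$. The \emph{apexes} of an edge $uv$ are the third vertices $x,y$ of its two triangles, and its \emph{weights} are the integers in \eqref{eq:wall}. The weights determine the fan up to $\GL_3(\Z)$.

The neighbours of a vertex $v$ project to the rays of a smooth complete fan in $\Z^3/\Z v$, the \emph{planar fan of $v$}. In it, $a_v(u)$ is the usual integer attached to the ray of $u$. Two edges $vu$ and $vu'$ are \emph{opposite at $v$} if $u+u'$ is a multiple of $v$.

\subsection{Shears}

\begin{Definition}\label{def:shear}
Consider a complete simplicial fan in $\Z^3$ and a vector $w\in\Z^3$. Let $f\colon\R^3\to\R$ be a function that agrees on each three-dimensional cone with an integral linear functional vanishing on $w$. The map $x\mapsto x+f(x)w$ is a \emph{shear} of the fan. It \emph{keeps} an edge if the same functional is used on the two triangles containing that edge.
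\end{Definition}

The function $f$ is constant along lines parallel to $w$, so a shear is a bijection with inverse $x\mapsto x-f(x)w$. On each cone it agrees with an element of $\mathrm{SL}_3(\Z)$. It therefore carries a toric fan on $T$ to a toric fan on $T$, and it does not change the weights of the edges it keeps.

\begin{Definition}
An \emph{equator} is a cycle of edges whose union is a plane. A \emph{meridian with axis $e$} is a path of edges from a vertex $e$ to a vertex $-e$ whose union is a half-plane bounded by the line through $e$.
\end{Definition}

\begin{Example}
The $\PP^2$-bundle over $\PP^1$ with rays
\[
(1,0,0),\quad(0,1,0),\quad(-1,-1,0),\quad(0,0,-1),\quad(a,b,1)
\]
is obtained from the product by a shear that keeps every edge outside one equator. The $\PP^1$-bundle over $\PP^2$ with rays
\[
(0,0,\pm1),\quad(1,0,0),\quad(0,1,0),\quad(-1,-1,k)
\]
is obtained from the product by a shear that keeps every edge outside three meridians. In general three meridians with a common axis may lie in a narrow wedge, and then they need not come from a fibration.
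\end{Example}

\begin{Theorem}\label{thm:main}
Let $B\ge0$ be an integer. There is an integer $C$, computable from $T$ and $B$, with the following property. Every toric fan $\Sigma$ on $T$ can be transformed, by at most $3m-6$ shears, into a toric fan whose weights have absolute value at most $C$. The shears can be chosen to keep every edge whose two weights in $\Sigma$ have absolute value at most $B$.
\end{Theorem}

\subsection{Algebraic tools: infinite weights}

In Section~\ref{sec:setup} we replace $\Z$ by an \emph{admissible} ordered ring $\cZ$, for example an ultrapower of $\Z$. An edge of a fan over $\cZ$ is \emph{heavy} if one of its weights lies outside $\Z$, and \emph{light} otherwise. An equator or meridian is \emph{heavy} if all its edges are heavy. The following statement is the core of the paper.

\begin{Proposition}\label{prop:core}
If a toric fan over an admissible ring has a heavy edge, then it has a heavy equator, or three distinct heavy meridians with a common axis.
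\end{Proposition}

\subsection{Applications}

\begin{Theorem}\label{thm:decide}
There is an algorithm which, given $T$ and a pair of integers on each of some of its edges, decides whether there is a toric fan on $T$ having those weights on those edges.
\end{Theorem}

The \emph{volume} of a complete simplicial fan in $\Z^3$ is the sum, over its maximal cones, of the absolute values of the determinants of their primitive generators. It is six times the Euclidean volume of the star-shaped polyhedron spanned by the generators. Convex lattice polytopes of bounded volume are finite in number up to lattice equivalence \cite{LZ}. Without convexity this fails, but shears account for the failure.

\begin{Corollary}\label{cor:volume}
Complete simplicial fans in $\Z^3$ of bounded volume fall into finitely many classes under $\GL_3(\Z)$ and shears.
\end{Corollary}

\section{Algebraic set-up: relations and ordered rings}\label{sec:setup}

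We need two facts about fans over $\Z$.

\begin{Lemma}\label{lem:planar}
Let $s_1,\dots,s_d$ be the rays, in cyclic order, of a smooth complete fan in $\Z^2$, with $s_{j-1}+s_{j+1}=a_js_j$. Either $|a_j|\le d$ for all $j$, or there are indices $i,k$ such that $s_i=-s_k$, $|a_i+a_k|\le d$, and $|a_j|\le d$ for $j\ne i,k$.
\end{Lemma}

\begin{proof}
If $d=3$, all $a_j$ equal $-1$. If $d\ge4$, the fan comes from a Hirzebruch fan by $d-4$ corner chops \cite[Section~2.5]{Fulton}. The Hirzebruch fan has integers $(0,n,0,-n)$, and the rays carrying $\pm n$ are opposite. A chop inserts a ray with integer $1$ and adds $1$ to the integers of its two neighbours, which are never opposite rays.
\end{proof}

\begin{Lemma}\label{lem:poly}
For a toric fan on $T$, the following identity holds in the group ring of $\Z^3$:
\begin{equation}\label{eq:poly}
\sum_{\sigma}\ \prod_{v\in\sigma}t^v\prod_{v\notin\sigma}(1-t^v)=0 .
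\end{equation}
Here $\sigma$ runs over the faces of $T$, including the empty face.
\end{Lemma}

\begin{proof}
The formal series $\sum_{x\in\Z^3}t^x$ is annihilated by $\prod_v(1-t^v)$. Split the series according to the cone whose relative interior contains $x$. The points belonging to $\sigma$ are the combinations of its vertices with positive integer coefficients. Their series, multiplied by $\prod_v(1-t^v)$, is the term of $\sigma$ in \eqref{eq:poly}.
\end{proof}

When expanded, \eqref{eq:poly} reads $\sum_Sc_S\,t^{\sum_{v\in S}v}=0$, where $S$ runs over the sets of vertices and the integers $c_S$ depend only on $T$. So it is a finite condition on which subset sums coincide.

Let $\cZ$ be an ordered commutative ring with no element strictly between $0$ and $1$. It contains $\Z$. We call the elements of $\Z$ \emph{finite} and the others \emph{infinite}; the latter exceed every integer in absolute value. Let $K$ be the real closure of the fraction field of $\cZ$. An element $x\in K$ that is bounded by an integer has a \emph{standard part} $\st(x)\in\R$, and $\st$ respects sums, products and weak inequalities.

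The definitions of Section~\ref{sec:results} make sense with $\cZ$ and $K$ in place of $\Z$ and $\R$. We use Tarski's quantifier elimination \cite[Section~3.3]{Marker} in two ways. First, being a toric fan on $T$ is a quantifier-free condition on the coordinates of the vertices, and it can be computed from $T$. Second, elementary facts about finitely many polyhedral cones hold over $K$ as they do over $\R$. The second point will be used without comment.

\begin{Definition}\label{def:adm}
The ring $\cZ$ is \emph{admissible} for $T$ if
\begin{enumerate}
\item[1)] for each positive $n\in\Z$, every element of $\cZ$ has the form $nq+r$ with $q\in\cZ$ and $0\le r<n$;
\item[2)] Lemma~\ref{lem:planar} for $d\le m$, and Lemma~\ref{lem:poly} for $T$, hold with $\cZ$ in place of $\Z$.
\end{enumerate}
\end{Definition}

Admissible rings are the models of a list of first-order axioms. This list is computable from $T$, and all its members are true in $\Z$. In Sections~\ref{sec:heavy} and~\ref{sec:global} we fix a toric fan on $T$ over an admissible ring.

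\section{Heavy edges}\label{sec:heavy}

Call a vertex $v$ \emph{twisted} if $a_v(u)$ is infinite for some neighbour $u$.

\begin{Lemma}\label{lem:vertex}
Let $v$ be a vertex.
\begin{enumerate}
\item[$1)$] If $v$ is twisted, there are exactly two neighbours $u,u'$ at which $a_v$ is infinite. The edges $vu$ and $vu'$ are opposite at $v$, and $a_v(u)+a_v(u')$ is finite. In the planar fan of $v$, any two rays in the same closed half-plane bounded by the line of $u$ have finite determinant.
\item[$2)$] If $v$ meets a heavy edge, then it meets two opposite heavy edges or at least three heavy edges.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is Lemma~\ref{lem:planar}, together with the remark that the rays in one closed half-plane are computed from two consecutive ones by a recurrence with finite coefficients.

For (2) we may assume that $v$ is not twisted. Write its neighbours, in cyclic order, as $u_j=s_j+L_jv$, where the $s_j$ lie in a complement to $\cZ v$. The $s_j$ have finite coordinates in the basis $s_1,s_2$. By \eqref{eq:wall}, $a_{u_j}(v)=L_{j-1}+L_{j+1}-a_v(u_j)L_j$. Therefore
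\[
\sum_ja_{u_j}(v)\,s_j=\sum_jL_j\big(s_{j-1}+s_{j+1}-a_v(u_j)s_j\big)=0 .
\]
The heavy edges at $v$ are those with $a_{u_j}(v)$ infinite. There cannot be exactly one of them. If there are exactly two, the corresponding $s_j$ are linearly dependent, and hence opposite.
\end{proof}

The next lemma says that a straight path of heavy edges can stop only if there is a heavy edge at the antipode.

\begin{Lemma}\label{lem:antipode}
Let $up$ be a heavy edge. If no heavy edge is opposite to it at $u$, then $-u$ is a vertex and meets a heavy edge.
\end{Lemma}

\begin{proof}
Let $N\subset K^3$ be the span of the vertices over $\Q$. It is finite-dimensional, though its dimension may exceed three. For a generic $\Q$-linear map $\xi\colon N\to\R$, substitute $t^x=e^{\varepsilon\xi(x)}$ in \eqref{eq:poly} and divide by $\prod_v(1-t^v)$. The coefficient of $\varepsilon^{-3}$ gives an identity of rational functions of $\xi$:
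\[
\sum_{\text{triangles }abc}\frac1{\xi(a)\xi(b)\xi(c)}=0 .
\]
The vertices of each triangle are linearly independent, and the only possible vertices in $\Q u$ are $\pm u$.

Multiply the identity by $\xi(u)$ and restrict to $\xi(u)=0$. Then multiply by $\xi(p)$ and restrict to $\xi(p)=0$. The surviving triangles are those containing an edge $u'p'$ with $u'=\pm u$ and $p'\in\Q u+\Q p$. Such an edge, with apexes $x$ and $y$, contributes a nonzero rational multiple of
\[
\frac1{\xi(x)}+\frac1{\xi(y)}=\frac{\xi(x+y)}{\xi(x)\xi(y)} .
\]
This vanishes on $\xi(u)=\xi(p)=0$ exactly when $x+y\in\Q u+\Q p$. By \eqref{eq:wall}, that happens exactly when $u'p'$ is light.

The contribution of $up$ is nonzero, so some other heavy edge $u'p'$ must contribute. If $u'=u$, that edge is opposite to $up$ at $u$. Hence $u'=-u$.
\end{proof}

\begin{Definition}
Two triangles belong to the same \emph{piece} if they are joined by a chain of triangles in which consecutive ones share a light edge.
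\end{Definition}

Let $A$ be a piece, and take the vertices of one of its triangles as a basis of $\cZ^3$. By \eqref{eq:wall}, every vertex of $A$ has finite coordinates in this basis. So the triangles of $A$ can be viewed as ordinary rational cones in $\R^3$. We write $|A|$ for their union, both over $\R$ and over $K$.

\begin{Lemma}\label{lem:piece}
The boundary of $|A|$ is the union of the heavy edges of $A$, and the interior of $|A|$ is connected. A vertex that lies in $|A|$ is a vertex of $A$. If it lies in the interior of $|A|$, it meets no heavy edge.
\end{Lemma}

\begin{proof}
If both triangles of an edge belong to $A$, then the four vectors in \eqref{eq:wall} have finite coordinates, so the edge is light. The converse is the definition of a piece. Thus an edge of $A$ is heavy exactly when its other triangle is not in $A$. All the claims follow from this and from Definition~\ref{def:fan}(2).
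\end{proof}

\section{Equators and meridians}\label{sec:global}

In this section we prove Proposition~\ref{prop:core}. We assume throughout that \emph{there is a heavy edge but no heavy equator}.

Fix a nonzero $K$-linear functional $z$ on $K^3$, and put
\[
H=\max_v|z(v)|,\qquad \varphi(v)=\st\big(z(v)/H\big)\in[-1,1],
\]
where $v$ runs over the vertices. The function $\varphi$ is not identically zero. It satisfies every linear relation among the vertices that has finite coefficients. Hence on each piece $A$ it is the restriction of a real linear functional $\ell_A$.

\subsection{The pieces on which $\varphi$ is nonzero}

Call a heavy meridian \emph{clean} if $\varphi$ vanishes at its two ends, is nonzero at its other vertices, and those other vertices meet no further heavy edges. The triangles along one side of a clean meridian all belong to one piece. Two distinct clean meridians have no edge or interior vertex in common.

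\begin{Lemma}\label{lem:clean}
Every heavy edge with an endpoint at which $\varphi\ne0$ lies on a clean meridian.
\end{Lemma}

\begin{proof}
Suppose that $\varphi(v)\ne0$ and that $vu$ is heavy. Apply $z/H$ to \eqref{eq:wall}. If $a_v(u)$ were finite, then $a_u(v)z(v)/H$ would be bounded with $a_u(v)$ infinite, which forces $\varphi(v)=0$. So $a_v(u)$ is infinite for every heavy edge $vu$ at $v$.

By Lemma~\ref{lem:vertex}(1), $v$ meets exactly two heavy edges $vu$ and $vu'$, and $u+u'=cv$ for some $c\in\cZ$. The triangles at $v$ on one side of these edges lie in one piece, so $c$ is finite. Hence $\varphi(u)+\varphi(u')=c\,\varphi(v)$.

Now extend the path $u,v,u'$ in both directions for as long as $\varphi\ne0$ at its last vertex. The path stays in the plane of $u$ and $v$ and turns steadily around the origin. Its vertices have finite coordinates in the basis $u,v$, and $\varphi$ is a nonzero linear function of these coordinates. The path cannot close up, since it would then be a heavy equator. So it has two distinct ends, both on the line $\varphi=0$. They are opposite primitive vectors, and the path is a clean meridian.
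\end{proof}

A \emph{wedge with axis $e$} is a closed region bounded by two distinct half-planes whose common boundary is the line through $e$. Its angle may exceed $\pi$.

\begin{Lemma}\label{lem:shape}
Let $A$ be a piece with $\ell=\ell_A\ne0$. Each of the affine planes $\{\ell=\pm1\}$ meets the boundary of $|A|$ in a finite set of parallel lines, which are traces of clean meridians. At least one such line occurs, and one of the following holds.
\begin{enumerate}
\item[$(a)$] The set $|A|$ is a wedge bounded by two heavy meridians.
\item[$(b)$] The set $|A|$ meets each of the two planes in one or two half-planes, and the lines in one plane are not parallel to those in the other.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemmas~\ref{lem:piece} and~\ref{lem:clean}, the part of the boundary of $|A|$ outside $\ker\ell$ lies on clean meridians, each of which has $A$ along one whole side. The axis of such a meridian lies in $\ker\ell$, so the meridian meets one of the two planes in a line parallel to its axis. Distinct lines in the same plane are disjoint, and hence parallel.

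If there were no lines, $|A|$ would be all of $\R^3$ or a half-space. Then there would be no heavy edge, or there would be a heavy equator.

Suppose that all the lines are parallel to one vector $e$. Then $|A|$ is invariant under translation along $e$. Since its interior is connected and it is not all of $\R^3$, it is a wedge, and we are in case (a).

Otherwise both planes contain lines, in different directions. If $|A|$ met one of the planes in a strip between two lines, the open cone over that strip would be a component of the interior of $|A|$. It would then be the whole interior, which is absurd. So we are in case (b).
\end{proof}

We call a piece as in case (b) \emph{skew}. A skew piece contains two different lines through the origin, namely the axes of its clean meridians.

\subsection{Skew pieces}

\begin{Lemma}\label{lem:skew}
If there is a skew piece, then there are three distinct heavy meridians with a common axis.
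\end{Lemma}

\begin{proof}
Let $A$ be skew. Let the vertices $e$ and $v$ be axes of its clean meridians in $\{\ell_A>0\}$ and $\{\ell_A<0\}$, respectively. They span the plane $\Pi=\ker\ell_A$. Write $\ell_A=\theta\zeta$, where $\zeta$ is a primitive integral functional and $\theta>0$ is real.

After changing the signs of $e$ and $v$ if necessary, $|A|$ contains
\begin{itemize}
\item a half-plane $U\subset\{\zeta=1\}$, with boundary parallel to $e$, extending in the direction $v$;
\item a half-plane $L\subset\{\zeta=-1\}$, with boundary parallel to $v$, extending in the direction $-e$.
\end{itemize}
We take $U$ and $L$ to be among the half-planes of Lemma~\ref{lem:shape}(b), and we let $\mu$ be the clean meridian bounding $L$. Divide $\Pi$ into the quadrants
\[
Q_1=\cone(e,v),\quad Q_2=\cone(v,-e),\quad Q_3=\cone(-e,-v),\quad Q_4=\cone(-v,e).
\]
The closed cone over $U$ contains $Q_1\cup Q_2$, and the closed cone over $L$ contains $Q_2\cup Q_3$. So the relative interior of $Q_2$ lies in the interior of $|A|$, and no heavy edge meets it. The substitution
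\begin{equation}\label{eq:sym}
(e,v,z)\longmapsto(-v,-e,-z)
\end{equation}
preserves this set-up. It exchanges $U$ with $L$ and $Q_1$ with $Q_3$, and it fixes $Q_2$ and $Q_4$.

\smallskip\noindent\textbf{Case 1.} \emph{Either $|A|$ meets $\{\zeta=-1\}$ in a second half-plane, or $Q_1\cup Q_4$ is a union of heavy edges.}

Let $\nu$ be the clean meridian bounding the second half-plane, or the meridian $Q_1\cup Q_4$, respectively. Then $\nu$ is a heavy meridian with axis $v$. Together, $\mu$ and $\nu$ bound a wedge $Y\subset\{\zeta\le0\}$ of angle less than $\pi$. Every triangle at $v$ outside $Y$ belongs to $A$, so every heavy edge at $v$ lies in $Y$.

Let $A'$ be the piece on the other side of $\mu$. It lies in $Y$, and $\ell_{A'}\ne0$ because $\mu$ is clean. The only line through the origin in $Y$ is the line of $v$. So $A'$ is not skew, and $|A'|$ is a wedge bounded by $\mu$ and a second heavy meridian $\nu'$ with axis $v$. If $\nu'=\nu$, then $v$ meets exactly two heavy edges and they are not opposite, contrary to Lemma~\ref{lem:vertex}(2). Hence $\mu,\nu,\nu'$ are three distinct heavy meridians, as required.

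By \eqref{eq:sym}, we are also done if $|A|$ meets $\{\zeta=1\}$ in a second half-plane. The following case remains.

\smallskip\noindent\textbf{Case 2.} \emph{The set $|A|$ is the union of the closed cones over $U$ and $L$, and $Q_4$ is not a union of heavy edges.}

We show that this case cannot occur. Its hypotheses are invariant under \eqref{eq:sym}. The quadrant $Q_1$ lies in the boundary of $|A|$, so it is a path of heavy edges with vertices
\[
e=x_0,\ x_1,\ \dots,\ x_r=v .
\]
Let $p_j$ and $q_j$ be the apexes of $x_{j-1}x_j$, with $\zeta(p_j)=1$ and $\zeta(q_j)=-1$. The $x_j$ and $p_j$ are vertices of $A$, and $\varphi(x_j)=0$, $\varphi(p_j)=\theta$. Write \eqref{eq:wall} as
\[
\lambda_j:=p_j+q_j=\alpha_jx_{j-1}+\beta_jx_j,\qquad \alpha_j=a_{x_j}(x_{j-1}),\quad \beta_j=a_{x_{j-1}}(x_j).
\]

\smallskip\noindent\emph{Step 1: $\beta_1$ and $\alpha_r$ are finite, and $\alpha_1$ is infinite.}
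If $\alpha_r$ were infinite, Lemma~\ref{lem:vertex}(1) would give a heavy edge at $v$ inside $Q_2$, which is impossible.

If $\beta_1$ were infinite, the same lemma would give a heavy edge at $e$ inside $Q_4$. Follow heavy edges in $Q_4$ from $e$ for as long as possible. Since $Q_4$ is not a union of heavy edges, the path stops at a vertex $u$ in its relative interior. By Lemma~\ref{lem:antipode}, $-u$ is a vertex meeting a heavy edge. But $-u$ lies in the relative interior of $Q_2$, a contradiction.

So $\beta_1$ is finite. As the edge $x_0x_1$ is heavy, $\alpha_1$ is infinite.

\smallskip\noindent\emph{Step 2: $\varphi(q_j)=0$ for all $j$.}
Suppose that $\varphi(q_j)\ne0$, and let $A''$ be the piece containing the triangle $x_{j-1}x_jq_j$. Then $\ell_{A''}$ is a nonzero multiple of $\zeta$. The trace of $|A''|$ on $\{\zeta=-1\}$ is bounded by parallel lines, by Lemma~\ref{lem:shape}, and it contains the two-dimensional region $q_j+\cone(x_{j-1},x_j)$. So it contains a half-plane.

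This half-plane does not overlap $L$. Its boundary is therefore parallel to $v$, and it extends in the direction $e$. It follows that $e$, $v$ and all the $q_i$ are vertices of $A''$. Hence $q_1-q_r$ is a combination of $e$ and $v$ with coefficients in $\Q$. The same holds for $p_1-p_r$ and for each $x_i$, by working in $A$.

Thus $\lambda_1-\lambda_r\in\Q e+\Q v$. But by Step~1, in the basis $e,v$ of $\Pi$ the $e$-coordinate of $\lambda_1$ is infinite and that of $\lambda_r$ is bounded. This is a contradiction. We conclude that
\begin{equation}\label{eq:top}
\st\big(z(\lambda_j)/H\big)=\theta>0\qquad(1\le j\le r).
\end{equation}

\smallskip\noindent\emph{Step 3: $\alpha_1>0$, and $z(x_j)>0$ for all $j$.}
We have $q_1=\alpha_1e+\beta_1x_1-p_1$, where $\beta_1x_1-p_1$ has finite coordinates in the basis of $A$. If $\alpha_1$ were negative, $q_1$ would lie in $L$. It would then be a vertex of $A$ with infinite coordinates, contrary to Lemma~\ref{lem:piece}. So $\alpha_1>0$.

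Since $\beta_1$ is finite and $\varphi(x_1)=0$, equation \eqref{eq:top} gives $\st(\alpha_1z(e)/H)=\theta$. Hence $z(e)>0$. Applying this conclusion after the substitution \eqref{eq:sym} gives $(-z)(-v)>0$, that is, $z(v)>0$. Each $x_j$ lies in $\cone(e,v)$, so $z(x_j)>0$.

\smallskip\noindent\emph{Step 4: every $\alpha_j$ is positive and infinite.}
This holds for $j=1$. Suppose that it holds for some $j<r$. By Lemma~\ref{lem:vertex}(1) at $x_j$, the sum $\alpha_j+\beta_{j+1}$ is finite, so $\beta_{j+1}<0$. By Step~3,
\[
\alpha_{j+1}\,\frac{z(x_j)}H\ \ge\ \frac{z(\lambda_{j+1})}H .
\]
The right side has standard part $\theta>0$, while $z(x_j)/H$ is positive with standard part $0$. So $\alpha_{j+1}$ is positive and infinite.

In particular $\alpha_r$ is infinite, contradicting Step~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By Lemma~\ref{lem:skew} we may assume that there is no skew piece. Since $\varphi$ is not identically zero, Lemma~\ref{lem:shape} provides a clean meridian $\mu$, say with axis $e$.

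The pieces on the two sides of $\mu$ are distinct, and $\varphi$ is nonzero on both. So both are wedges bounded by heavy meridians. Neither is a half-space, because there is no heavy equator. Hence each has $\mu$ as one side and has axis $e$. Let $\mu_1$ and $\mu_2$ be their other sides.

If $\mu_1=\mu_2$, the two wedges cover everything, and $e$ meets exactly two heavy edges. These are opposite by Lemma~\ref{lem:vertex}(2), so $\mu\cup\mu_1$ is a heavy equator, which we have excluded. Thus $\mu,\mu_1,\mu_2$ are three distinct heavy meridians with axis $e$.
\end{proof}

\section{Application to the classification of toric threefolds}\label{sec:appl}

We first remove the heavy edges one at a time.

\begin{Proposition}\label{prop:reduce}
Every toric fan on $T$ over an admissible ring can be transformed into one with only finite weights by at most $3m-6$ shears, each of which keeps all the edges that are light when it is applied.
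\end{Proposition}

\begin{proof}
It suffices to find, in a fan with a heavy edge, a shear that keeps every light edge and makes one heavy edge light. Proposition~\ref{prop:core} gives two cases.

Suppose that there is a heavy equator. Let $uv$ be one of its edges, with apexes $x$ and $y$. Let $\zeta$ be the functional with $\zeta(u)=\zeta(v)=0$ and $\zeta(x)=1$. Take $f=\max(\zeta,0)$ and $w=-(x+y)$, which lies in $\ker\zeta$. This shear keeps every edge off the equator. It fixes $u$, $v$, $y$ and sends $x$ to $-y$. So both weights of $uv$ become zero.

Suppose now that there is no heavy equator. Then there are three heavy meridians with a common axis $e$. Let $ep_1,ep_2,ep_3$ be their first edges, and let $s_i$ be the image of $p_i$ in $\cZ^3/\cZ e$. No two of the $s_i$ are opposite, so they are pairwise independent. Put
\[
n_1=\det(s_2,s_3),\qquad n_2=\det(s_3,s_1),\qquad n_3=\det(s_1,s_2),
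\]
so that $\sum_in_is_i=0$.

We can number the meridians so that $n_3$ and $a_e(p_3)$ are finite. This is automatic if $e$ is not twisted. If $e$ is twisted, consider the line in Lemma~\ref{lem:vertex}(1); it contains at most one $s_i$. If it contains one, call that one $s_1$. If it contains none, let $s_1$ and $s_2$ lie on the same side of it.

The $s_i$ divide the plane into three sectors. Since $\sum_in_is_i=0$, there is a continuous function $f$, integral linear on each sector, whose linear form increases by $n_i\det(s_i,\cdot)$ when $s_i$ is crossed counterclockwise. Pull $f$ back to $K^3$ and take $w=\tau e$ with $\tau\in\cZ$. This shear keeps every edge off the three meridians.

If $x$ and $y$ are the apexes of $ep_3$, then $f(x)+f(y)-a_e(p_3)f(p_3)=n_3$. So the shear leaves $a_e(p_3)$ unchanged and replaces $a_{p_3}(e)$ by $a_{p_3}(e)+\tau n_3$. As $n_3$ is finite and nonzero, Definition~\ref{def:adm}(1) provides a $\tau$ for which this is finite. The edge $ep_3$ is then light.
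\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf v$ stand for the $3m$ coordinates of the vertices. For a positive integer $C$, let $P_C(\mathbf v)$ be the following statement: if $\mathbf v$ is a toric fan on $T$, then some sequence of $3m-6$ shears, possibly trivial, keeps all edges whose weights in $\mathbf v$ are at most $B$ in absolute value and ends at a fan whose weights are at most $C$ in absolute value. A shear is given by one vector and one functional for each triangle. So $P_C$ is a first-order formula in the language of ordered rings, computable from $T$, $B$ and $C$. Clearly $P_C$ implies $P_{C+1}$.

We claim that, for some $C$, the sentence $\forall\mathbf v\,P_C(\mathbf v)$ is provable from the axioms of admissible rings. If not, the completeness and compactness theorems \cite[Section~2.1]{Marker} give an admissible ring and a tuple $\mathbf v$ over it for which every $P_C(\mathbf v)$ fails. This contradicts Proposition~\ref{prop:reduce}.

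The axioms form a computable list, so a search through all formal proofs finds such a $C$. The axioms hold in $\Z$, and hence so does the sentence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
There are finitely many $T$ with $m$ vertices, and they can be listed. For each of them, compute the constant $C$ of Theorem~\ref{thm:main} with $B=0$. Up to $\GL_3(\Z)$ there are finitely many toric fans on $T$ with weights at most $C$ in absolute value. They are found by placing one triangle on the standard basis, computing the other vertices from \eqref{eq:wall} for each choice of weights, and testing Definition~\ref{def:fan}. These fans form the list, because the inverse of a shear is a shear.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:decide} and~\ref{thm:B}]
Let $B$ bound the absolute values of the prescribed weights. By Theorem~\ref{thm:main}, if a fan with these weights exists, then there is one in which all weights are at most $C$ in absolute value. This leaves a finite search. Theorem~\ref{thm:B} is the case in which no weights are prescribed.
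\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Consider a shear of a toric fan over $\Z$ that is not a linear map. Then $w\ne0$, and $f$ descends to a nonlinear piecewise linear function on $\R^3/\R w$. Such a function bends along two opposite rays, or along at least three rays. The preimage of each of these rays is a half-plane that is a union of edges.

In the first case the fan has an equator, and so the threefold has an equivariant morphism onto $\PP^1$. In the second case two of the half-planes are not coplanar and meet along $\R w$, so $w$ and $-w$ both span rays of the fan. The fans in the corollary therefore have only linear shears. By Theorem~\ref{thm:A} they belong, up to $\GL_3(\Z)$, to a finite list.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
A bound on the volume bounds the number of maximal cones, and leaves finitely many such cones up to $\GL_3(\Z)$. For each of these, fix a smooth subdivision that induces the minimal resolution on every two-dimensional face. It is obtained by first subdividing along those faces and then resolving without changing smooth cones \cite[Theorem~11.1.9]{CLS}.

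These subdivisions fit together. They give each fan a smooth refinement with a bounded number of rays, in which the edges interior to the original maximal cones have weights bounded by a constant $B$. Apply Theorem~\ref{thm:main} to the refinement with this $B$. The resulting shears keep those edges, so they are linear on each original cone. They are therefore shears of the original fan, and they carry it to a coarsening of one of finitely many fans.
\end{proof}

\end{document}
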